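# The Classical Communication Cost of Entanglement Distillation with Unlimited Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that distilling dephased Bell pairs at their distillable entanglement $1-h(p)$ takes exactly $h(p)$ bits of classical communication per pair, however many rounds are allowed. The hashing protocol is therefore optimal at this yield. For every Bell-diagonal state with small error probability $p$, we determine the communication–yield tradeoff at high yields to within a constant number of bits per error: yield $1-h(\delta)$ costs $p\log(1/\delta)+O(p)$. For Werner states this leads to the tradeoff, up to universal factors, at all yields up to the hashing rate. Moreover, we characterize the finite-dimensional states that give unboundedly many ebits per bit of communication. Dephased Bell pairs are among them, although one-way protocols obtain only a bounded ratio. The interactive converses follow from a tensorizing one-shot bound that remains valid for complex values of the noise parameter.

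## I. Introduction

In entanglement distillation, two distant terminals convert many copies of a noisy state into nearly perfect ebits by local operations and classical communication (LOCC). The communication is usually regarded as free. It cannot be ignored when, for example, the ebits are meant for superdense coding.

For pure states the cost is well understood. Concentration needs no communication, and diluting into $n$ copies needs order $\sqrt n$ bits [1]–[3]. For mixed states the benchmark is the hashing protocol [4], whose communication rate is the entropy of the noise. Ambainis and Yang [5] asked how many bits the distillation of mixed states requires, and obtained bounds for a single output pair. Devetak, Harrow and Winter [6] described the one-way tradeoff between yield and communication by a multi-letter formula. A bound of Dong and Yao on common randomness [7] implies that distilling $k$ ebits from isotropic states takes $\Omega(k)$ bits. Recently Kundu and Lalonde [8] showed that the two-way cost is $\Theta(k)$ for the noisy EPR pairs they consider.

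These linear bounds concern the order of growth in $k$ when the supply of noisy pairs is unlimited. They leave open whether hashing is optimal, how the cost depends on the yield, and which states have a linear cost at all.

In this paper we answer the first question for dephased pairs, the second for Bell-diagonal states at low noise, and the third for all states. Let $C(y)$ be the least total communication rate at which $y$ ebits per copy can be distilled, with any number of rounds. For dephased pairs with error probability $p$ we prove
$$C(1-h(p))=h(p).$$
For every Bell-diagonal state with error probability $p$, and $4p\le\delta\le1/32$, we prove
$$-3\le \frac{C(1-h(\delta))}{p}-\log\frac1\delta\le 4 .$$
In particular, a constant yield can be obtained with $O(p)$ bits per pair, whereas hashing spends about $p\log(1/p)$.

We also study the number of ebits obtainable per bit of communication, whose classical counterpart is the secret key per bit of communication [9]. It is infinite exactly when the terminals can measure a common bit and the state has coherence between the two values of that bit.

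The converses regard the fidelity of a fixed protocol as a polynomial in the noise parameter, as in Razborov's polynomial method [10]. Separability makes the polynomial small on part of the real axis. A correlation norm bounds it at complex points by the square root of the number of transcripts; similar square roots occur in [11], [12]. Since the norm tensorizes, it can be evaluated on a single copy. The maximum principle then limits the fidelity at the true noise level.

*Organization.* Section II defines the problem and collects the tools. Section III states the results. Section IV proves the one-shot bound, and Section V derives the interactive converses from it. Section VI discusses what remains open. The protocols and two auxiliary proofs are in the appendices.

## II. Preliminaries

### A. Distillation with Limited Communication

Logarithms are to base 2, $h$ is the binary entropy, and $H$ is the Shannon or von Neumann entropy. The projector onto $(|00\rangle+|11\rangle)/\sqrt2$ is denoted by $\Phi$.

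Alice and Bob share $\rho^{\otimes n}$, where $\rho$ is a state on a finite-dimensional space $A\otimes B$. They apply local instruments and exchange classical messages for any finite number of rounds, which may depend on $n$. Each then outputs $k$ qubits. If $\mathcal M$ is the set of transcripts, the resulting channel is
$$\Lambda=\sum_{m\in\mathcal M}\mathcal A_m\otimes\mathcal B_m, \tag{1}$$
where $\mathcal A_m$ and $\mathcal B_m$ are completely positive and trace non-increasing. The fidelity is $F=\operatorname{tr}[\Phi^{\otimes k}\Lambda(\rho^{\otimes n})]$.

A pair $(y,r)$ is *achievable* if some sequence of protocols satisfies
$$k\ge ny-o(n),\qquad \log|\mathcal M|\le nr+o(n),\qquad F\to1 . \tag{2}$$
Let $C(y)$ be the infimum of such $r$, with $\inf\emptyset=\infty$. Let $C_\to(y)$ be the same quantity for one-way protocols. Both are nondecreasing, and convex by time sharing. Shared randomness does not change them, because $F$ is linear in $\Lambda$ and the randomness can be fixed at its best value. The *entanglement per bit of communication* is
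$$\eta(\rho):=\sup_{y>0}\frac{y}{C(y)} .$$

### B. Bell-Diagonal States

Index the Pauli matrices $\sigma_g$ by $g\in\mathbb F_2^2$, and let $\Phi_g=(I\otimes\sigma_g)\Phi(I\otimes\sigma_g)$. A Bell-diagonal state with error probability $p\in(0,1/2)$ is
$$\rho=\sum_gP(g)\Phi_g=(1-p)\Phi+p\,\omega, \tag{3}$$
where $\omega$ is a mixture of the $\Phi_g$ with $g\neq0$. It is a *dephased pair* if the only error is the phase flip, and a *Werner state* if the three errors are equally likely.

**Fact 1** ([4], [13]). Hashing achieves $(1-H(P),H(P))$ with one-way communication when $H(P)<1$. More generally, on i.i.d. blocks of Bell pairs with Pauli errors, it spends one pair and one bit for each bit of entropy of the errors. No protocol for (3) has yield above $1-h(p)$.

In particular, the distillable entanglement of a dephased pair is $1-h(p)$.

### C. Common Bits and the Correlation Norm

A *common bit* of $\rho$ is a pair of projectors $S$ on $A$ and $T$ on $B$ with $(S\otimes I)\rho=(I\otimes T)\rho$. Put
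$$\Pi_1=S\otimes T,\qquad \Pi_0=(I-S)\otimes(I-T).$$
Then $\rho$ is supported on $\Pi_0+\Pi_1$. The bit is *trivial* if $\operatorname{tr}[\rho\Pi_1]\in\{0,1\}$, and *coherent* if $\Pi_1\rho\Pi_0\ne0$.

For a full-rank state $\alpha$, define $\langle X,X'\rangle_\alpha=\operatorname{tr}[\alpha^{1/2}X^\dagger\alpha^{1/2}X']$, with norm $\|X\|_\alpha$. For any operator $\Delta$ on $A\otimes B$, let
$$\|\Delta\|_{\alpha,\beta}:=\max\big\{|\operatorname{tr}[\Delta(X\otimes Y)]|:\ \|X\|_\alpha\le1,\ \|Y\|_\beta\le1\big\}.$$
This is the largest singular value of a bilinear form. The inner product of $\alpha^{\otimes n}$ is the tensor power of that of $\alpha$, so
$$\|\Delta^{\otimes n}\|_{\alpha^{\otimes n},\beta^{\otimes n}}=\|\Delta\|_{\alpha,\beta}^n. \tag{4}$$

If $\rho$ has full-rank marginals $\alpha,\beta$, then $\mu(\rho):=\|\rho-\alpha\otimes\beta\|_{\alpha,\beta}$ is one of the quantum maximal correlations studied in [14]–[16]. The next lemma is a quantum form of Witsenhausen's criterion [17]. Related statements appear in [14], [16], and Appendix B proves the version used here.

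**Lemma 1.** *If $\rho$ has full-rank marginals and only trivial common bits, then $\mu(\rho)<1$.*

### D. The Two-Constants Theorem

**Fact 2** (see [18]). Let $\Omega\subset\mathbb C$ be a bounded domain whose boundary consists of at least two, and finitely many, disjoint circles and line segments. Let $\Gamma$ be one of them and let $z_0\in\Omega$. There is $\theta\in(0,1)$, depending only on $\Omega,\Gamma,z_0$, such that every $g$ holomorphic near $\overline\Omega$ satisfies
$$\log|g(z_0)|\le\theta\max_\Gamma\log|g|+(1-\theta)\max_{\partial\Omega\setminus\Gamma}\log|g| .$$
If $\Omega=\{1<|\zeta|<e^a\}$, $\Gamma$ is the outer circle and $|z_0|=e^b$, then $\theta=b/a$. This case is Hadamard's three circles theorem.

## III. Main Results

### A. Distillation at the Maximal Yield

For a classical binary symmetric source, Tyagi [19] showed that interaction does not reduce the communication needed to attain the secret key capacity. For dephased pairs, the terminals may apply arbitrary joint quantum operations to their halves, and they already share perfectly correlated bits. Nevertheless the corresponding statement holds.

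**Theorem 1.** *For a dephased pair with any error probability $p\in(0,1/2)$,*
$$C(1-h(p))=h(p).$$

Achievability is Fact 1. The converse is proved in Section V-A.

**Remark 1.** All converses in Section V need only $F\ge2^{-o(n)}$, so they are strong converses. They also hold when communication is measured by expected length. Indeed, stopping a protocol of expected length $nr$ after $(1+\epsilon)nr$ bits leaves fidelity at least $\epsilon/(1+\epsilon)-o(1)$.

### B. The Tradeoff for Bell-Diagonal States

Hashing lets Bob locate every error, at a price of about $\log(1/p)$ bits each. If a little yield is given up, the price per error depends only on the amount given up.

**Theorem 2.** *Let $\rho$ be Bell-diagonal with error probability $p$, and let $\delta\le1/32$.*

1. *If $\delta\ge p$, then $C(1-h(\delta))\ge p\log\frac1\delta-3p$.*
2. *If $\delta\ge4p$, then $C_\to(1-h(\delta))\le p\log\frac1\delta+4p$.*

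Part 1 is proved in Section V-B. Part 2 is proved in Appendix A, from the following inner bound. Here $P*Q$ denotes convolution on $\mathbb F_2^2$.

**Lemma 2.** *For every distribution $Q$ on $\mathbb F_2^2$ with $H(P*Q)<1$, one-way protocols achieve*
$$y=1-H(P*Q),\qquad r=H(P*Q)-H(Q).$$

**Remark 2.** These rates have the same form as those given by an additive test channel in rate-limited key generation [20]. Here Alice adds the noise coherently and keeps its purification. Theorem 2 shows that, in its range, interaction improves on this protocol by at most seven bits per error.

### C. Entanglement per Bit of Communication

**Theorem 3.** *A finite-dimensional state $\rho$ has $\eta(\rho)=\infty$ if and only if it has a coherent common bit. More precisely:*

1. *If it has none, there are single-copy constants $\mu,\tau\in(0,1)$, defined in Section V-C, such that*
$$C(y)\ge2y\left(\frac{\operatorname{arcosh}(1/(\mu\tau))}{\operatorname{arcosh}(1/\tau)}-1\right)\quad\text{for all }y>0. \tag{5}$$
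2. *If it has one, then $C(y)=O\big(y/\log(1/y)\big)$ as $y\to0$.*

Part 1 is proved in Section V-C and Part 2 in Appendix C.

**Example 1** (Werner states). Write $\rho=\lambda\Phi+(1-\lambda)I/4$ with $\lambda=1-4p/3$. Section V-C shows that one can take $\mu=\lambda$ and $\tau=1/(3\lambda)$. The derivative of $\operatorname{arcosh}$ is at least $1/\sqrt8$ on $(1,3]$, so
$$C(y)\ge2y\left(\frac{\operatorname{arcosh}3}{\operatorname{arcosh}(3-4p)}-1\right)\ge\frac{2\sqrt2\,py}{\operatorname{arcosh}3}\ge1.6\,py . \tag{6}$$

**Corollary 1.** *For Werner states with $p\le1/128$ and all $0<y\le1-H(P)$,*
$$C(y)=\Theta\Big(p\,y\log\frac2{1-y}\Big),$$
*with universal constants. For $y\le0.79$, we have $1.6\,py\le C(y)\le12\,py$.*

*Proof.* Let $y_0=1-h(1/32)>0.79$. Theorem 2 gives $C(y_0)\le9p$. Convexity and (6) then settle $y\le y_0$.

For larger $y$, write $y=1-h(\delta)$. Then $p\le\delta\le1/32$, and $\log(1/\delta)$ is within universal factors of $\log(2/h(\delta))$. Theorem 2 gives $C(y)\ge\frac25p\log(1/\delta)$, and it gives the upper bound when $\delta\ge4p$. When $\delta<4p$, hashing costs $H(P)\le p\log(3e/p)\le p\log(12e/\delta)$. ∎

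A dephased pair has the coherent common bit $S=T=|1\rangle\langle1|$. For this state the order in Theorem 3 is exact, and interaction is needed to attain it.

**Theorem 4.** *For a dephased pair with fixed $p\in(0,1/2)$,*
$$C(y)=\Theta\big(y/\log(1/y)\big)\ \text{ as }y\to0,\qquad\text{whereas}\qquad C_\to(y)\ge\frac{p}{1-p}\,y .$$

The upper bound is a case of Theorem 3. The lower bounds are proved in Section V-D and Appendix D.

## IV. A One-Shot Converse

Fix a protocol (1). For any operator $\Delta$ on $A\otimes B$, not necessarily Hermitian, define
$$f(\Delta):=\operatorname{tr}[\Phi^{\otimes k}\Lambda(\Delta^{\otimes n})].$$
Thus $F=f(\rho)$.

**Theorem 5.** *For every $\Delta$ and all full-rank states $\alpha$ on $A$ and $\beta$ on $B$,*
$$|f(\Delta)|\le\sqrt{|\mathcal M|}\ \|\Delta\|_{\alpha,\beta}^n . \tag{7}$$
*For every separable state $\sigma$,*
$$0\le f(\sigma)\le2^{-k}. \tag{8}$$

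*Proof.* A separable state stays separable under $\Lambda$, and its overlap with $\Phi^{\otimes k}$ is at most $2^{-k}$. This is (8).

For (7), let $D=2^k$ and write $\Phi^{\otimes k}=D^{-1}\sum_{i,j}|i\rangle\langle j|\otimes|i\rangle\langle j|$. Define
$$X^m_{ij}=\mathcal A_m^*(|i\rangle\langle j|),\qquad Y^m_{ij}=\mathcal B_m^*(|i\rangle\langle j|),$$
$$a_m=\operatorname{tr}\mathcal A_m(\alpha^{\otimes n}),\qquad b_m=\operatorname{tr}\mathcal B_m(\beta^{\otimes n}).$$
The block matrix $Z=\sum_{i,j}|i\rangle\langle j|\otimes X^m_{ij}$ is the image of $D\Phi^{\otimes k}$ under $\mathrm{id}\otimes\mathcal A_m^*$. Since $\mathcal A_m^*$ is completely positive and $\mathcal A_m^*(I)\le I$, we have $0\le Z\le DI$. With $R=I\otimes(\alpha^{\otimes n})^{1/2}$,
$$\sum_{i,j}\|X^m_{ij}\|^2_{\alpha^{\otimes n}}=\operatorname{tr}[RZRZ]\le\operatorname{tr}[R^2Z^2]\le D\operatorname{tr}[R^2Z]=Da_m .$$
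The same bound holds on Bob's side with $b_m$. By (4) and the Cauchy–Schwarz inequality,
$$|f(\Delta)|\le\frac1D\sum_{m,i,j}\big|\operatorname{tr}[\Delta^{\otimes n}(X^m_{ij}\otimes Y^m_{ij})]\big|\le\|\Delta\|^n_{\alpha,\beta}\sum_m\sqrt{a_mb_m}.$$
Since $\Lambda$ preserves the trace, $\sum_ma_mb_m=1$. Hence the last sum is at most $\sqrt{|\mathcal M|}$. ∎

We now specialize to (3). Define the polynomial
$$W(z):=f(\Phi+z\omega)=\sum_{w=0}^nN_wz^w .$$

**Lemma 3.** *We have*
$$0\le N_w\le\binom nw,\qquad W(1)\le2^{n-k}, \tag{9}$$
*and, for all complex $a,b$,*
$$|f(a\Phi+b\omega)|\le\sqrt{|\mathcal M|}\,\max\{|a+b|,|a-b|\}^n. \tag{10}$$
*If a sequence of protocols has $F\ge2^{-o(n)}$, there is $v=pn+o(n)$ with*
$$N_v\ge2^{nh(p)-o(n)}. \tag{11}$$

*Proof.* The coefficient $N_w$ is a sum of $\binom nw$ fidelities. For $g\ne0$, the state $(\Phi+\Phi_g)/2$ arises by measuring $\sigma_g$ on one half of $\Phi$, so it is separable. Hence $(\Phi+\omega)/2$ is separable, and (8) bounds $W(1)$.

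For (10), take $\alpha=\beta=I/2$ and $\Delta=\sum_gu(g)\Phi_g$. Then
$$\operatorname{tr}[\Delta(X\otimes Y)]=\tfrac12\operatorname{tr}\Big[X^{\mathsf T}\sum_gu(g)\sigma_gY\sigma_g\Big].$$
The map $Y\mapsto\sum_gu(g)\sigma_gY\sigma_g$ is diagonal in the orthonormal Pauli basis. Its eigenvalues have the form $u(0)+\sum_{g\ne0}\pm u(g)$, and $\|\Delta\|_{\alpha,\beta}$ is their largest modulus. For $\Delta=a\Phi+b\omega$ they equal $a+cb$ with $c\in[-1,1]$. Now apply (7).

Finally, $F=\sum_wN_wp^w(1-p)^{n-w}$. Let $v$ index the largest term, which is at least $F/(n+1)=2^{-o(n)}$. That term is at most the binomial probability of $v$, so $v/n\to p$. Dividing by $p^v(1-p)^{n-v}$ gives (11). ∎

## V. Analytic Continuation and Proofs of the Converses

Throughout this section we consider protocols satisfying the first two conditions in (2), with $F\ge2^{-o(n)}$.

### A. Converse of Theorem 1

Let $y=1-h(p)$ and $x=p/(1-p)$, and take $v$ from (11). Put
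$$g(z)=2^{-nh(p)}z^{-v}W(z).$$
We will use the identity
$$\log(1+x)-p\log x=h(p). \tag{12}$$

On the annulus $x\le|z|\le1$, separate the terms of $W$ with $w\ge v$ from those with $w<v$. By (9) and (12),
$$|z^{-v}W(z)|\le W(1)+x^{-v}(1+x)^n\le2^{nh(p)+o(n)} .$$
Thus $\log|g|\le o(n)$ uniformly on the annulus. At the interior point $\sqrt x$, positivity of the coefficients and (11) give
$$\log g(\sqrt x)\ge-o(n). \tag{13}$$

On the imaginary axis, (10) gives, uniformly for $x\le s\le1$,
$$\tfrac1n\log|g(is)|\le\tfrac r2+\tfrac12\log(1+s^2)-p\log s-h(p)+o(1).$$
At $s=\sqrt x$ the right side is $(r-h(p))/2+o(1)$, by (12).

Suppose that $r<h(p)$. By continuity there are $\gamma>0$ and a closed segment $\Gamma$ of the imaginary axis, lying in the open annulus and independent of $n$, on which $\log|g|\le-\gamma n+o(n)$. Apply Fact 2 to the annulus with $\Gamma$ removed, at $z_0=\sqrt x$. This gives $\log g(\sqrt x)\le-\theta\gamma n+o(n)$, which contradicts (13). Hence $r\ge h(p)$. ∎

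### B. Converse of Theorem 2

In this subsection $r$ and $h$ are measured in nats, so (9) gives $W(1)\le e^{nh(\delta)+o(n)}$. Let $L=\frac12\ln(1/\delta)$. On the annulus $1\le|\zeta|\le e^L$, define
$$z(\zeta)=\frac{\sqrt\delta\,(\zeta-\zeta^{-1})}{1-\delta},\qquad G(\zeta)=\left(\frac{1-\delta}{1-\delta\zeta^{-2}}\right)^nW(z(\zeta)).$$

On the inner circle $\zeta=e^{i\phi}$, the point $z$ is imaginary, and
$$|1\pm z|^2=1+\frac{4\delta\sin^2\phi}{(1-\delta)^2}=\frac{|1-\delta\zeta^{-2}|^2}{(1-\delta)^2}.$$
Hence $|G|\le\sqrt{|\mathcal M|}$ there, by (10).

On the outer circle, $|z|\le(1+\delta)/(1-\delta)$ and $|1-\delta\zeta^{-2}|\ge1-\delta^2$. Hence $|G|\le W(1)(1-\delta)^{-n}$ there. The exponent of this bound is at most
$$h(\delta)-\ln(1-\delta)=2L\delta+(2-\delta)\ln\frac1{1-\delta}\le\frac{2\delta(L+1)}{1-\delta}.$$

At $\zeta=e^s$ with $0<s<L$, we have
$$z\ge\frac{2\sqrt\delta\,s}{1-\delta},\qquad \ln\frac{1-\delta}{1-\delta e^{-2s}}\ge-\frac{2\delta s}{1-\delta}.$$
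We also have $W(z)\ge N_vz^v$. The three circles theorem, (11) and $r\ge0$ therefore give
$$h(p)+p\ln\frac{2\sqrt\delta\,s}{1-\delta}-\frac{2\delta s}{1-\delta}\le\frac r2+\frac sL\cdot\frac{2\delta(L+1)}{1-\delta}.$$

Put $\nu=1+1/(2L)$. The terms linear in $s$ add up to $4\delta\nu s/(1-\delta)$. Choose
$$s=\frac{p(1-\delta)}{4\delta\nu},$$
which is admissible because $s\le1/(4\nu)<L$. Using $h(p)+p\ln p\ge p-p^2$, we obtain
$$r\ge p\ln\frac1{4\delta\nu^2}-2p^2 . \tag{14}$$
For $p\le\delta\le1/32$ we have $\log(4\nu^2)+2p\log e<2.74+0.1<3$. Converting (14) to bits proves Part 1. ∎

### C. Converse of Theorem 3

Restrict $A$ and $B$ to the supports of the marginals $\alpha,\beta$. Suppose $\rho$ has a nontrivial common bit. By assumption the bit is not coherent, so $\rho$ is a mixture of two states with orthogonal supports on both sides. A coherent common bit of either component would be one of $\rho$. By induction on the dimension,
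$$\rho=\sum_jq_j\rho_j,\qquad A=\bigoplus_jA_j,\qquad B=\bigoplus_jB_j,$$
where $\rho_j$ is a state on $A_j\otimes B_j$ with full-rank marginals $\alpha_j,\beta_j$ and only trivial common bits. Define
$$\Delta_t=\sum_jq_j\big[\alpha_j\otimes\beta_j+t(\rho_j-\alpha_j\otimes\beta_j)\big],\qquad t\in\mathbb C,$$
so that $\Delta_1=\rho$.

By Lemma 1, we can choose $\mu\in(0,1)$ with $\mu\ge\mu(\rho_j)$ for all $j$. A full-rank product state is an interior point of the separable states; this follows from [21] by an invertible local transformation. So we can choose $\tau\in(0,1)$ such that $\Delta_t$ is a separable state for all $t\in[-\tau,\tau]$.

Split each local operator space of block $j$ into the multiples of $I$ and their orthogonal complement. The form $\alpha_j\otimes\beta_j$ acts only on the first part, and $\rho_j-\alpha_j\otimes\beta_j$ only on the second. Hence the $j$th bracket has correlation norm $\max\{1,|t|\mu(\rho_j)\}$. If $X_j$ are the diagonal blocks of $X$, then $\sum_jq_j\|X_j\|^2_{\alpha_j}\le\|X\|_\alpha^2$, and likewise on $B$. By the Cauchy–Schwarz inequality,
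$$\|\Delta_t\|_{\alpha,\beta}\le1\quad\text{for }|t|\le1/\mu .$$

Let $a=\operatorname{arcosh}(1/(\mu\tau))$ and $b=\operatorname{arcosh}(1/\tau)$, so $0<b<a$. On the annulus $1\le|\zeta|\le e^a$, consider $G(\zeta)=f(\Delta_t)$ with $t=\tau(\zeta+\zeta^{-1})/2$.

- On the inner circle, $t\in[-\tau,\tau]$, so $|G|\le2^{-k}$ by (8).
- On the outer circle, $|t|\le1/\mu$, so $|G|\le\sqrt{|\mathcal M|}$ by (7).
- At $\zeta=e^b$ we have $t=1$, so $G=F$.

The three circles theorem gives $0\le-(1-b/a)y+(b/a)r/2$, which is (5). ∎

For a Werner state there is a single block, and $\Delta_t=\lambda t\Phi+(1-\lambda t)I/4$. The Pauli eigenvalues in the proof of Lemma 3 give $\mu(\rho)=\lambda$. For real $t$ with $|\lambda t|\le1/3$, all Bell weights of $\Delta_t$ lie in $[0,1/2]$. Such a state is a mixture of the separable states $(\Phi_g+\Phi_{g'})/2$ with $g\neq g'$. This justifies Example 1.

### D. Interactive Converse of Theorem 4

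Let
$$G(t)=f\Big(\frac{1+t}2\Phi+\frac{1-t}2\omega\Big),$$
so that $G(1-2p)=F$. By (10), $|G|\le\sqrt{|\mathcal M|}$ on $|t|=1$. By (9), $|G(t)|\le2^{-k}(1+|t|)^n$, which is at most $2^{-ny/2+o(n)}$ on $|t|=y/4$. For $y<4(1-2p)$, the three circles theorem gives
$$r\ge\frac{y\,\log\frac1{1-2p}}{\log(4/y)} .\qquad∎$$

## VI. Discussion

The interactive converses use only the representation (1). Neither the number of rounds nor the order of the messages enters them. The communication is measured entirely by how large the fidelity polynomial can become at complex noise parameters.

Theorem 2 does not identify its bounded term. For dephased pairs, as $\delta\to0$ and $p/\delta\to0$, the bound (14) and Lemma 2 with phase noise of probability $\delta-p$ give
$$\log\frac1\delta-2-o(1)\le\frac{C(1-h(\delta))}p\le\log\frac1\delta+o(1).$$
We do not know whether interaction can save part of these two bits, although Theorem 4 shows that it helps at low yields.

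For Werner states, our lower bounds hold at every yield. The matching upper bounds stop at the hashing rate, beyond which the distillable entanglement itself is unknown.

## Appendix A. Proof of Lemma 2 and Achievability of Theorem 2

We use state redistribution.

**Fact 3** (Yard and Devetak [22]). Consider many copies of a pure state on $JA'BE$, where Alice holds $JA'$ and Bob holds $B$. Alice can transfer $A'$ to Bob, with vanishing error, by sending $\frac12I(A';E|B)+o(1)$ qubits per copy. The net consumption of ebits per copy is $H(A'|B)-\frac12I(A';E|B)+o(1)$, where a negative value means that ebits are produced.

*Proof of Lemma 2.* Let $E$ purify $\rho$. Alice applies to each copy the isometry
$$\sum_g\sqrt{Q(g)}\ \sigma_g\otimes|g\rangle:\ A\to A'J .$$
The state of $A'B$ is then Bell-diagonal with weights $P*Q$. Since $\rho_A=I/2$, we have $H(J)=H(Q)$. Purity gives $H(EB)=H(A'J)=1$ and $H(A'BE)=H(J)$. Therefore
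$$-H(A'|B)=1-H(P*Q)=y,\qquad I(A';E|B)=H(P*Q)-H(Q)=r .$$

Run the protocol of Fact 3 on $m$ copies, teleporting the qubits. It uses $mr+o(m)$ bits from Alice to Bob. It borrows $O(m)$ ebits and returns them together with $my-o(m)$ new ones. Its error $\epsilon_m$ in trace distance tends to zero.

Since $H(P)\le H(P*Q)<1$, the borrowed ebits can be obtained by hashing $O(m)$ copies with $O(m)$ bits. Reuse them on $L_m$ successive blocks, where $L_m\to\infty$ and $L_m\epsilon_m\to0$. The initial cost per copy and the total error both vanish. ∎

*Proof of Theorem 2, Part 2.* Let $\epsilon=\delta/2-p\ge\delta/4$. Take $Q(0)=1-\epsilon$ and $Q(g)=\epsilon/3$ for $g\ne0$. The distribution $P*Q$ has mass at most $\delta/2$ away from $0$, so
$$H(P*Q)\le h(\delta/2)+\tfrac\delta2\log3\le h(\delta).$$
The last step holds because $h'\ge\log3$ on $(0,1/4]$.

Moreover, $P*Q=(1-p)Q+pQ'$ for some distribution $Q'$. Hence
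$$H(P*Q)\le\sum_g(P*Q)(g)\log\frac1{Q(g)}\le H(Q)+p\log\frac3\epsilon .$$
Lemma 2 now gives a rate of at most $p\log(12/\delta)$. ∎

## Appendix B. Proof of Lemma 1

Let $\alpha,\beta$ be the marginals, and define
$$\mathcal N(Y)=\alpha^{-1/2}\operatorname{tr}_B[\rho(I\otimes Y)]\,\alpha^{-1/2},\qquad\mathcal N'(X)=\beta^{-1/2}\operatorname{tr}_A[\rho(X\otimes I)]\,\beta^{-1/2}.$$
Both maps are unital, and each is a completely positive map composed with a transposition. They satisfy
$$\operatorname{tr}[\rho(X^\dagger\otimes Y)]=\langle X,\mathcal N Y\rangle_\alpha=\langle\mathcal N'X,Y\rangle_\beta .$$
Hence $\mathcal E=\mathcal N'\mathcal N$ is unital and completely positive, preserves $\beta$, and is positive semidefinite for $\langle\cdot,\cdot\rangle_\beta$. Its largest eigenvalue on the orthogonal complement of $I$ is $\mu(\rho)^2$. A unital completely positive map contracts the operator norm, so $\mu(\rho)\le1$.

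Suppose $\mu(\rho)=1$. Then $\mathcal E$ has a non-scalar fixed point. We use the structure theorem for unital completely positive maps with a full-rank invariant state [23], [24]. It gives a decomposition $B=\bigoplus_i\mathcal H_i\otimes\mathcal K_i$ in which the fixed points are the operators $\bigoplus_iZ_i\otimes I$, and $\beta=\bigoplus_i\beta_i\otimes\gamma_i$. A rank-one eigenprojector of $\beta_1$, tensored with $I$, is then a fixed projector $T\ne0,I$ that commutes with $\beta$.

Put $S=\mathcal N(T)$, so that $0\le S\le I$. Then
$$\operatorname{tr}[\rho(S\otimes T)]=\langle T,\mathcal ET\rangle_\beta=\operatorname{tr}[\beta T]=\operatorname{tr}[\alpha S].$$
The positive operators $(I-S)\otimes T$ and $S\otimes(I-T)$ thus have zero expectation, so they annihilate $\rho$. This gives
$$(S\otimes I)\rho=(S\otimes T)\rho=(I\otimes T)\rho .$$
It follows that $(S^2\otimes I)\rho=(S\otimes I)\rho$, and $S$ is a projector because $\alpha$ has full rank. So $(S,T)$ is a nontrivial common bit, a contradiction. ∎

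## Appendix C. Achievability of Theorem 3

Let $(S,T)$ be a coherent common bit. Write $\rho_{ab}=\Pi_a\rho\Pi_b$ and $w_a=\operatorname{tr}\rho_{aa}>0$, and put
$$\kappa=\frac{\operatorname{tr}[\rho_{10}\rho_{00}\rho_{01}]}{w_1w_0^2}.$$
Since $\rho\ge0$, the range of $\rho_{01}\neq0$ lies in that of $\rho_{00}$. Hence $\kappa>0$.

The protocol first builds, without communication, large blocks that are entirely error-free with probability at least $\kappa$. It then identifies those blocks with $O(1)$ bits each. We use shared randomness freely.

*Step 1: building the blocks.* Take $d=2^m$ copies, labelled by the elements of $\mathbb F_2^m$ in a fixed order. For $x\in\{0,1\}^d$, let $S_x$ be the tensor product with factor $S$ where $x_j=1$ and $I-S$ elsewhere. Define $T_x$ likewise. The state $\rho^{\otimes d}$ is supported on $\sum_xS_x\otimes T_x$. If both terminals measure the same function of $x$, and nothing more, their outcomes agree. The outcome is distributed as that function of an i.i.d. Bernoulli$(w_1)$ string.

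For a shared uniform $u\in\mathbb F_2^m$, let
$$i(x)=u+\sum_jx_j\,j,\qquad c(x)=x\oplus e_{i(x)},$$
where $e_i$ is the $i$th unit vector. This is syndrome decoding of a Hamming code. The strings with a given value $c$ of $c(x)$ are exactly the $d$ neighbours $c\oplus e_i$, and $i(c\oplus e_i)=i$.

Let $D=2^\ell$ be the largest power of two not exceeding $w_0d/2$. If $c$ has more than $D$ zeros, let $\mathcal S(c)$ be the set of its first $D$ zeros and let $j_0$ be the next one. The terminals measure the function that equals $c(x)$ when $\mathcal S(c(x))$ is defined and contains $i(x)$, and equals "fail" otherwise.

The index $i(x)$ is uniform and independent of $x$. The measurement succeeds whenever $i(x)$ is among the first $D$ positions, $x_{i(x)}=1$, and $x$ has at least $D$ zeros. For large $m$, this has probability at least $w_0w_1/8$.

On outcome $c$, Alice applies the isometry
$$\sum_{i\in\mathcal S(c)}|i\rangle\otimes V_iS_{c\oplus e_i},$$
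where $V_i$ swaps her systems $i$ and $j_0$. Bob does the same with $T$ in place of $S$. Both then discard the original systems. Up to a common factor, the coefficient of $|ii\rangle\langle i'i'|$ is
$$w_1w_0^D\quad\text{if }i=i',\qquad\operatorname{tr}[\rho_{10}\rho_{00}\rho_{01}]\,w_0^{D-2}\quad\text{if }i\ne i'.$$
For $i\ne i'$, this holds because the two swaps compose to a cycle on the positions $j_0,i,i'$, which carry $\rho_{00},\rho_{10},\rho_{01}$. The resulting state is
$$\kappa\,\Phi^{\otimes\ell}+\frac{1-\kappa}D\sum_i|ii\rangle\langle ii| .$$
It is a block of $\ell$ Bell pairs with a phase error string $z$ satisfying $\Pr[z=0]\ge\kappa$.

*Step 2: testing the blocks.* We combine the parity tests of [4] with batching, as in amortized equality testing [25].

To *test* a block, the terminals use bilateral CNOT gates to apply a fresh uniformly random invertible linear map to $z$. They measure the last two pairs in the $X$ basis and keep the block if their outcomes agree. This costs three bits and two pairs. A block with $z=0$ always passes. A block with $z\neq0$ passes with probability at most $1/4$.

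Start with $N$ blocks, and test each $t_0$ times, where $4^{-t_0}\le\kappa/10$. A block survives with probability at least $\kappa$. A survivor has error probability $\epsilon_0\le1/10$.

At stage $j+1$, concatenate the survivors in pairs and test each new block once. It survives with probability at least $1-2\epsilon_j$, and
$$\epsilon_{j+1}\le\frac{\epsilon_j/2}{1-2\epsilon_j}\le\frac58\epsilon_j .$$
Hence $\prod_j(1-2\epsilon_j)\ge1-2\sum_j\epsilon_j\ge7/15$. The block lengths satisfy $L_0=\ell-2t_0$ and $L_{j+1}=2L_j-2$, so
$$2^j(\ell-2t_0-2)\le L_j\le2^j\ell .$$
There are at most $2^{-j}N$ blocks at stage $j$. All the tests together therefore cost at most $(3t_0+3)N$ bits.

Stop at a stage $J$ with $\epsilon_J\le1/\ell$. Averaged over the shared randomness, the surviving blocks are i.i.d. The error entropy of each is at most $1+\epsilon_JL_J\le2^{J+1}$. Hashing them costs at most $2N+o(N)$ bits and as many pairs. As $N\to\infty$, the law of large numbers shows that each initial block gives at least
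$$\tfrac7{15}\kappa(\ell-2t_0-2)-2\quad\text{ebits, for at most}\quad3t_0+5\quad\text{bits}.$$

*Step 3: the rates.* The constants $\kappa$ and $t_0$ depend only on $\rho$, and $\ell=m-O(1)$. Hence there are $c_1,c_2>0$ such that
$$C(c_1m2^{-m})\le c_22^{-m}$$
for all large $m$. Given a small $y$, take the largest $m$ with $c_1m2^{-m}\ge y$. Then $2^{-m}<2y/(c_1(m+1))$ and $m+1\ge\log(c_1/y)$. Therefore $C(y)=O(y/\log(1/y))$. ∎

## Appendix D. One-Way Converse of Theorem 4

By symmetry, let Alice send the message $M$. By discarding surplus output pairs we may assume $k=ny+o(n)$. Dilate her operation to an isometry $A^n\to KJ$. Here $K=A'M$ consists of her output $A'$ and the message, and $J$ is everything else.

For $\mathcal T\subseteq[n]$, let $g(\mathcal T)$ be the entropy of $KB^n$ when the input pairs in $\mathcal T$ are completely dephased and the others are perfect. Since $H(KJ)=n$, we have
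$$g(\emptyset)=H(J)\ge n-H(K).$$
When all pairs are dephased, $B^n$ is classical and uniform, so $g([n])\ge n$.

For $i\notin\mathcal T$, the increment $g(\mathcal T\cup\{i\})-g(\mathcal T)$ is the relative entropy between the state and its dephasing on $B_i$. By data processing, it is nonincreasing in $\mathcal T$. Thus
$$g(\mathcal T)\ge g(\emptyset)+\sum_{i\in\mathcal T}\big(g([i])-g([i-1])\big).$$
The actual input is the mixture in which $\mathcal T$ contains each index independently with probability $2p$. Concavity of the entropy gives
$$H(KB^n)\ge(1-2p)g(\emptyset)+2p\,g([n])\ge n-(1-2p)H(K).$$

Since $F\to1$, data processing and the continuity of the entropy give $k-o(n)\le-H(A'|B^nM)$. Hence
$$k-o(n)\le n+\log|\mathcal M|-H(KB^n)\le\log|\mathcal M|+(1-2p)\big(k+\log|\mathcal M|\big).$$
Dividing by $n$ yields $r\ge py/(1-p)$. ∎
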